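\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\begin{document}

\title[Reduction modulo $p$ and moduli of sheaves]
{An application of reduction modulo $p$ to the singular moduli spaces
of sheaves on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a K3 surface over an algebraically closed field $k$,
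$v$ a Mukai vector of positive rank, and $H$ an ample divisor which is
general with respect to $v$.
We write $M_H(v)$ for the moduli space of semi-stable sheaves with
Mukai vector $v$.
Put $v=mv_0$ with $v_0$ primitive and $\langle v_0^2\rangle=2d$.
We always assume $d>0$, and we call $(m,d)$ the \emph{type} of $M_H(v)$.

Suppose that $k=\mathbb C$.
Using reflections in exceptional bundles, Yoshioka [Y1] proved that
$M_H(v)$ is deformation equivalent to a Hilbert scheme of points if $m=1$
and $\langle v^2\rangle$ is large compared with the rank.
For a primitive first Chern class this is due to O'Grady [O1] and
Huybrechts [H], and all primitive vectors were covered in [Y2].
For $m>1$ the moduli space is singular.
Type $(2,1)$ has O'Grady's symplectic resolution [O2].
Kaledin, Lehn and Sorger [K-L-S] showed that the other types are locally
factorial and regular in codimension $3$, so that by a theorem of
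Namikawa [N] they cannot be smoothed.
Perego and Rapagnetta [P-R] showed that spaces of the same type are
deformation equivalent.
Thus over $\mathbb C$ the primitivity of $v$ is essential in Yoshioka's
theorem.

We show that it can be dropped if the characteristic is allowed to vary.
Two complex projective varieties $Y_1,Y_2$ \emph{have a common reduction
at $p$} if there are discrete valuation rings $R_i\subset\mathbb C$ with
residue field $\overline{\mathbb F}_p$ and flat projective $R_i$-schemes
$\mathcal Y_i$ with $\mathcal Y_i\otimes\mathbb C\cong Y_i$, whose special
fibers are normal and isomorphic to each other.
\emph{Deformation equivalence over $\mathbb Z$} is the equivalence relation
generated by common reductions and by locally trivial deformations over
$\mathbb C$.

\begin{thm}\label{thm:1}
Let $X$ be a complex projective K3 surface, $v$ any Mukai vector of positive
rank with $\langle v^2\rangle>0$, and $H$ a general ample divisor.
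Then $M_H(v)$ is deformation equivalent over $\mathbb Z$ to
$\Hilb_X^{\langle v^2\rangle/2+1}$.
Only primes $p$ dividing $m$ are needed, and the common reductions are
moduli spaces of sheaves on K3 surfaces over $\overline{\mathbb F}_p$.
\end{thm}

We also determine which moduli spaces can be smoothed, in every
characteristic.
A projective variety over $k$ is \emph{smoothable} if it is the special fiber
of a flat projective scheme with smooth generic fiber over a discrete
valuation ring with residue field $k$.
The ring may have equal or mixed characteristic.

\begin{thm}\label{thm:2}
Let $X$ be a K3 surface over an algebraically closed field $k$ of
characteristic $p\geq0$, and let $M_H(v)$ be of type $(m,d)$.
\begin{enumerate}
\item
$M_H(v)$ is a normal irreducible variety of dimension
$\langle v^2\rangle+2$.
\item
If $p>0$ and $p^b$ divides $m$, where $b\geq 0$, then $M_H(v)$ has a flat
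projective lifting to characteristic $0$ whose geometric generic fiber is a
moduli space of type $(m/p^b,\,p^{2b}d)$.
\item
Assume that $m>1$ and $(m,d)\ne(2,1)$.
Then $M_H(v)$ is smoothable if and only if $p>0$ and $m$ is a power of $p$.
\end{enumerate}
\end{thm}

Part (3) has a simple explanation.
Near a sum $F_1\oplus\dots\oplus F_m$ of distinct stable sheaves, the moduli
space looks like a Hamiltonian reduction by a torus.
To deform it we move the level of the moment map to
$(\lambda_1,\dots,\lambda_m)$ with $\sum\lambda_i=0$.
Globally the $F_i$ can be permuted, so the $\lambda_i$ have a common value
$\lambda$, and $m\lambda=0$.

In section 3 we lift $X$ in such a way that $p^bv_0$ lifts but $p^{b-1}v_0$
does not.
The phenomenon behind this, $p$-torsion in the cokernel of the specialization
of Picard groups, is well known (see [A], [M-P]), and our lemma is a short
consequence of Deligne's work [De].
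Smooth moduli spaces of stable sheaves in mixed characteristic were studied
by Charles [Ch] and by Fu and Li [F-L].
Here the special fiber contains sheaves $F^{\oplus m}$, whose automorphism
groups are not linearly reductive.
It is therefore not automatic that the special fiber of the relative moduli
space is the moduli space of the special fiber.
We prove this in section 4.
The dimension count used there follows Crawley-Boevey [CB] (cf.\ [K-L-S]), and
the use of good filtrations on complete intersections goes back to
Donkin [Do].
In section 5 we prove the ``only if'' part of (3), starting from a depth
argument of the kind introduced by Schlessinger [S].

\section{Preliminaries}

\subsection{Notation}

A Mukai vector is an element $v=(r,\xi,s)$ of
$\mathbb Z\oplus\Pic(X)\oplus\mathbb Z$, and
$\langle v^2\rangle=(\xi^2)-2rs$.
For coherent sheaves we have $\chi(E,F)=-\langle v(E),v(F)\rangle$.
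Semi-stability is meant in the sense of Gieseker.

Let $r>0$ and put $\Delta=\langle v^2\rangle+2r^2$.
A wall is a hyperplane $D^\perp$ with $D\in\Pic(X)$ and
$-r^2\Delta/4\leq(D^2)<0$, and $H$ is \emph{general} if it lies on no wall.
The walls are locally finite in the ample cone.
A $\mu$-stable sheaf is simple, so it has $\langle v^2\rangle\geq-2$ and
$\Delta\geq0$.
Hence the Bogomolov inequality holds on a K3 surface in every characteristic,
and the usual theory of chambers [H-L, 4.C] applies.
Thus semi-stability depends only on the chamber of $H$.
If $H$ is general for $mv_0$, then it is general for $jv_0$ with
$1\leq j\leq m$, and the Jordan--H\"older factors of a semi-stable sheaf of
Mukai vector $mv_0$ have Mukai vectors in $\mathbb Z_{>0}v_0$.
We often omit $H$, and we denote the stable locus by $M(v)^s$.

\subsection{Quoted results}

Let $R$ be a complete discrete valuation ring with uniformizer $t$, residue
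field $k$ and fraction field $K$.
Let $\mathcal X$ be a smooth projective $R$-scheme with special fiber $X$,
and assume that $c_1(v)$ and a positive multiple of $H$ extend to line bundles
on $\mathcal X$.
Since $H^1(\mathcal O_X)=0$, extensions of line bundles are unique.

\smallskip
(A) (Langer [La].)
There is a projective relative moduli scheme $\mathcal M(v)$ over $R$.
It is the quotient of an open subscheme $\mathcal Q$ of a quot scheme by
$GL_N$: the map $\mathcal Q\to\mathcal M(v)$ is affine, and
$\mathcal O_{\mathcal M(v)}$ is the sheaf of invariants.
Its formation commutes with flat base change.
The stack $[\mathcal Q/GL_N]$ is the stack of semi-stable sheaves of Mukai
vector $v$.
We put $Q=\mathcal Q\otimes k$, so that $M(v)$ is the quotient of $Q$.
The closed orbits of $Q$ correspond to polystable sheaves.

\smallskip
(B) ([Mu], [H-L, 2.A, 4.5], [L-O].)
Deformations of a sheaf $E$ on $X$ over Artin local $R$-algebras have tangent
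space $V=\Ext^1(E,E)$ and obstructions in $\Ext^2(E,E)$.
The trace of an obstruction is the obstruction for $\det E$.
Hence, if $v(E)=v$, the obstructions lie in the kernel $\Ext^2(E,E)_0$ of the
trace, which is a hyperplane.
The miniversal deformation ring is the quotient of a power series ring over
$R$ in $\dim V$ variables by $\dim\Ext^2(E,E)_0$ equations.
Modulo $t$ these have no linear terms, and their quadratic terms are the
components of
$$
\mu:V\to\Ext^2(E,E)_0,\qquad \mu(x)=x\circ x .
$$
In particular, simple sheaves are unobstructed.

\smallskip
(C) ([J, II.4].)
Let $G$ be a product of general linear groups over $k$.
We call a $G$-module \emph{good} if it has a good filtration.
Good modules have no higher cohomology.
Extensions and tensor products of good modules are good, and so is the
quotient of a good module by a good submodule.
The coordinate ring of $\Hom(k^a,k^b)$ under $GL_a\times GL_b$, and that of
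$\mathfrak{gl}_a$ under conjugation, are good in every degree.

\smallskip
(D) (Franjou and van der Kallen [F-K], [vdK, \S10]; over a field see
also [T-K].)
If $GL_N$ acts on a finitely generated commutative algebra $A$ over a
noetherian ring, then each $H^i(GL_N,A)$ is a noetherian module over the ring
of invariants.

\smallskip
(E) ([Y2], [K-L-S], [P-R].)
Over $\mathbb C$, a moduli space of type $(m,d)$ is non-empty, irreducible and
normal, and any two spaces of the same type are connected by locally trivial
deformations.

\section{Fundamental lemma}

In this section $p>0$, and $W$ is the ring of Witt vectors of $k$.

\begin{lem}\label{lem:key}
Let $\xi$ be an ample class on $X$ and $b\geq0$.
There are a discrete valuation ring $R$, finite and flat over $W$, and a smooth
projective lifting $\mathcal X$ of $X$ over $R$ such that
\begin{enumerate}
\item
$p^b\xi$ extends to $\mathcal X$, and
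\item
if $b>0$, then $p^{b-1}\xi$ is not in the image of the specialization map
$\Pic(\mathcal X_{\overline K})\to\Pic(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S=W[[x_1,\dots,x_{20}]]$ be the universal deformation ring of $X$.
By [De, 1.5, 1.6], for every non-trivial line bundle $L$ on $X$, the locus over
which $L$ extends is defined by one equation $f_L$ in the maximal ideal of $S$,
and $p\nmid f_L$.

Assume that $b>0$.
We put $L=p^{b-1}\xi$ and $f=f_L$.
Since $pL$ extends wherever $L$ does, $f_{pL}=fg$ for some $g\in S$.
We claim that
\begin{equation}\label{eq:ideal}
(f,g)=(f,p).
\end{equation}
The module $H^2(\mathcal O)$ of the universal deformation is free of rank $1$
and commutes with base change.
So the obstruction to extending $L$ from $S/(f)$ to $S/(f^2)$ is an element
$o\in(f)/(f^2)$.
For an ideal $J$ with $(f^2)\subset J\subset(f)$, the bundle $L$ extends over
$S/J$ if and only if $o\in J/(f^2)$.
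This happens only for $J=(f)$, so $o$ generates $(f)/(f^2)$.
The obstruction for $pL$ is $po$.
Hence $pL$ extends over $S/J$ if and only if $pf\in J$.
On the other hand, it extends if and only if $fg\in J$.
Therefore $(f^2,fg)=(f^2,pf)$, and \eqref{eq:ideal} follows because $S$ is a
domain.

If $b=0$, we put $g=f_\xi$.
In both cases $g$ is not a unit, and $p\nmid g$ because $g$ divides
$f_{p^b\xi}$.
Thus $p,g$ can be completed to a system of parameters
$p,g,y_1,\dots,y_{19}$ of $S$.
Let $R$ be the normalization of an irreducible component of
$S/(g,y_1,\dots,y_{19})$.
It is a discrete valuation ring, finite and flat over $W$.
The ample class $p^b\xi$ extends to the formal lifting over $R$, which is
therefore algebraizable.
This proves (1).

Let $b>0$.
In $R$ we have $g=0$ and $p\neq0$, so $f\ne0$ by \eqref{eq:ideal}.
If $L$ were a specialization, then it would extend to $\mathcal X\otimes R'$ for
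a finite extension of discrete valuation rings $R\subset R'$.
This would give $f=0$ in $R'$, a contradiction.
\end{proof}

\section{Moduli of semi-stable sheaves over a discrete valuation ring}

We keep the notation of section 2, and we assume that $H$ is general for
$v=mv_0$.

\subsection{Tangent cones}

Let $E=\bigoplus_iF_i\otimes k^{n_i}$ be a polystable sheaf of Mukai vector $v$,
where the $F_i$ are distinct stable sheaves and $v(F_i)=m_iv_0$.
We put
$$
G=\Aut(E)=\prod_iGL_{n_i},\qquad V=\Ext^1(E,E),\qquad
\mathfrak g=\Ext^2(E,E)=\bigoplus_i\mathfrak{gl}_{n_i}.
$$
Then $\mathfrak g_0=\Ext^2(E,E)_0$ is the kernel of the sum of the traces.

\begin{lem}\label{lem:reg}
The components of $\mu:V\to\mathfrak g_0$ form a regular sequence in $k[V]$.
\end{lem}

\begin{proof}
Since $F_i$ is unobstructed, $x\circ x=0$ for $x\in\Ext^1(F_i,F_i)$.
So the Serre pairing on this space is alternating, also for $p=2$.
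We choose a Lagrangian decomposition of it, and we recall that
$\Ext^1(F_i,F_j)$ is dual to $\Ext^1(F_j,F_i)$.
We get $V=U\oplus U^\vee$, where $U$ is the space of representations of
dimension $(n_i)$ of a quiver with $dm_i^2+1\geq2$ loops at $i$ and
$2dm_im_j\geq2$ arrows from $i$ to $j$ for $i<j$.
For $x\in U$, the linear map $y\mapsto\mu(x,y)$ is, up to sign, the transpose of
$\mathfrak g\to U$, $\theta\mapsto[\theta,x]$.
Hence
$$
\dim\mu^{-1}(0)=\dim U-\dim\mathfrak g+\dim Z,\qquad
Z=\{(x,\theta)\in U\times\mathfrak g\mid[\theta,x]=0\}.
$$
It suffices to show that $\dim Z\leq\dim U+1$.

For $\theta=(\theta_i)$, let $c_{ij}=c_{ji}$ be the codimension in
$\Hom(k^{n_i},k^{n_j})$ of the space of maps which intertwine $\theta_i$ and
$\theta_j$.
Let $e$ be the number of distinct eigenvalues of $\theta$ on
$\bigoplus k^{n_i}$.
We stratify $\mathfrak g$ by fixing $e$ and the Jordan types of the $\theta_i$ at
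each eigenvalue.
There are finitely many strata.
A stratum has dimension $e+\sum_ic_{ii}$, and over it the fibers of $Z$ have
codimension at least $2\sum_ic_{ii}+2\sum_{i<j}c_{ij}$ in $U$.
So the corresponding part of $Z$ has dimension at most
$\dim U+e-\sum_{i,j}c_{ij}$.
Now $\sum_{i,j}c_{ij}$ is the codimension of the centralizer of $\theta$ among
all endomorphisms of $\bigoplus k^{n_i}$, so it is at least $e(e-1)$.
Since $e-e(e-1)\leq1$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:good}
Every graded piece of $\Gamma=k[V]/(\mu)$ is a good $G$-module.
\end{lem}

\begin{proof}
By (C), $k[V]$ and $k[\mathfrak g]$ are good in every degree, and hence so is
$k[\mathfrak g_0]=k[\mathfrak g]/\tr\cdot\, k[\mathfrak g]$.
We put $J=(\mu)$.
By Lemma \ref{lem:reg}, there are $G$-isomorphisms
$$
(J^i/J^{i+1})_j\cong\Gamma_{j-2i}\otimes\Sym^i(\mathfrak g_0^\vee).
$$
We argue by induction on $j$.
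For $i\geq1$ the right hand side is good, by the induction hypothesis and (C).
Hence $J_j$ is good, and so is $\Gamma_j=k[V]_j/J_j$.
\end{proof}

\subsection{Flatness and normality}

\begin{prop}\label{prop:flat}
\leavevmode
\begin{enumerate}
\item
$\mathcal Q$ is flat over $R$, and $Q$ is a normal local complete intersection of
pure dimension $N^2+\langle v^2\rangle+1$.
\item
$M(v)$ is normal of pure dimension $\langle v^2\rangle+2$, and
$M(v)\setminus M(v)^s$ has codimension at least $2$.
\item
If $(m,d)\ne(2,1)$, then the strictly semi-stable locus has codimension at least
$3$ in $Q$ and at least $6$ in $M(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be polystable.
By (B) and Lemma \ref{lem:reg}, the initial forms modulo $t$ of the equations of
its miniversal deformation form a regular sequence.
Hence the miniversal ring is flat over $R$.
Its reduction $D$ is a complete intersection of dimension $\dim V-\dim G+1$, and
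the associated graded ring of $D$ is $\Gamma$.
The orbit of $E$ has dimension $N^2-\dim G$, and
$\langle v^2\rangle=\dim V-2\dim G$.
So, except for normality, (1) holds along the closed orbits of $Q$.
These conditions are open and invariant, and every orbit closure contains a
closed orbit.
Hence they hold everywhere.
In particular the stack of semi-stable sheaves of Mukai vector $u=jv_0$,
$1\leq j\leq m$, has pure dimension $\langle u^2\rangle+1$.

A strictly semi-stable sheaf is an extension
$$
0\to F\to E\to F'\to0
$$
with $F$ stable and $F'$ semi-stable, of Mukai vectors $u=jv_0$ and $u'=j'v_0$.
We put $c=\langle u,u'\rangle=2djj'$.
For fixed $F,F'$, the stack of extensions has dimension
$$
\dim\Ext^1(F',F)-\dim\Hom(F',F)=c+\dim\Hom(F,F').
$$
The extensions with $\Hom(F,F')=0$ therefore form a stack of dimension at most
$$
\langle u^2\rangle+\langle u'^2\rangle+2+c=(\langle v^2\rangle+1)-(c-1).
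$$
If $\Hom(F,F')\ne0$, then $F$ is one of the finitely many Jordan--H\"older factors
of $F'$, and $\dim\Hom(F,F')\leq j'\leq c/2$.
These extensions form a stack of dimension at most
$$
-1+(\langle u'^2\rangle+1)+c+c/2\leq(\langle v^2\rangle+1)-4 .
$$
We have $c\geq2$, and $c\geq4$ unless $(m,d)=(2,1)$.
Hence the stable locus is dense in $Q$, and the assertion on $Q$ in (3) holds.

If $(m,d)=(2,1)$, then a non-split extension of two distinct stable sheaves is
simple, and the split extensions have codimension $3$.
So in every case $Q$ is smooth in codimension $2$, and it is normal by Serre's
criterion.
Then its quotient $M(v)$ is normal, and $M(v)^s$ is dense and of dimension
$\langle v^2\rangle+2$.
Finally, the image of $M(u)\times M(u')$ in $M(v)$ has codimension at least
$2c-2$.
This gives the rest of (2) and (3).
\end{proof}

\subsection{Base change}

\begin{prop}\label{prop:bc}
$\mathcal M(v)$ is flat over $R$, and its special fiber is $M(v)$.
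\end{prop}

\begin{proof}
Let $\Spec\mathcal A\subset\mathcal Q$ be the inverse image of an affine open
subset of $\mathcal M(v)$, and put $A=\mathcal A/t\mathcal A$.
We abbreviate $H^i(GL_N,-)$ to $H^i(-)$.

We first prove that $H^1(A)=0$.
Let $\mathfrak n$ be a maximal ideal of $H^0(A)$.
Let $O\cong GL_N/G$ be the closed orbit over it, $E$ the corresponding polystable
sheaf, and $I\subset A$ the ideal of $O$.
Then $H^0(I)=\mathfrak n$.
The completed local ring of $Q$ at a point of $O$ is a power series ring over the
miniversal ring $D$ of $E$, and there $I$ is generated by the maximal ideal of $D$.
Hence $I^j/I^{j+1}$ is the module of sections of the homogeneous bundle on $O$ with
fiber $\Gamma_j$.
Since $O$ is affine, Lemma \ref{lem:good} gives
$$
H^1(I^j/I^{j+1})=H^1(G,\Gamma_j)=0 .
$$
It follows that $H^1(I^j)\to H^1(A)$ is surjective for all $j$.

We apply (D) to the Rees algebra $\bigoplus_jI^j$.
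It shows that $\bigoplus_jH^1(I^j)$ is a finitely generated module over
$\bigoplus_jH^0(I^j)$.
For large $j$ we thus have
$$
H^1(I^j)=\sum_{i\geq1}H^0(I^i)\cdot H^1(I^{j-i}).
$$
Therefore $H^1(A)=\mathfrak nH^1(A)$.
As $H^1(A)$ is finitely generated and $\mathfrak n$ is arbitrary, $H^1(A)=0$.

By Proposition \ref{prop:flat}, $t$ is not a zero divisor in $\mathcal A$.
So $H^0(\mathcal A)$ is flat over $R$, and there is an exact sequence
$$
0\to H^0(\mathcal A)/t\to H^0(A)\to H^1(\mathcal A)
\overset{t}{\longrightarrow}H^1(\mathcal A)\to H^1(A)=0 .
$$
By (D), $H^1(\mathcal A)$ is a noetherian module.
A surjective endomorphism of such a module is injective.
Hence $H^0(\mathcal A)/t=H^0(A)$.
\end{proof}

\subsection{Liftings of $M(v)$}

\begin{proof}[Proof of Theorem \ref{thm:2} $(1)$ and $(2)$]
Let $p>0$ and $v_0=(r,\xi,s)$.
Tensoring with $\mathcal O_X(lH)$ changes neither the moduli space nor the walls,
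and it replaces $\xi$ by $\xi+rlH$.
For large $l$ this class is ample and lies in the chamber of $H$.
So we may assume that $H=\xi$.

Let $\mathcal X$ be the lifting given by Lemma \ref{lem:key}.
Since $p^b$ divides $m$, both $c_1(v)=m\xi$ and $p^bH$ extend to $\mathcal X$.
By Proposition \ref{prop:bc}, $\mathcal M(v)$ is a flat projective lifting of
$M(v)$.
Its geometric generic fiber is the moduli space on $\mathcal X_{\overline K}$ with
Mukai vector $(m/p^b)v_1$, where $v_1$ specializes to $p^bv_0$.
The specialization map is injective and preserves intersection numbers.
So $\langle v_1^2\rangle=2p^{2b}d$, and the polarization of
$\mathcal X_{\overline K}$ is general.

Suppose that a prime $l$ divides $v_1$.
Then it divides $p^bv_0$, so $l=p$ and $b>0$.
But then $c_1(v_1/p)$ specializes to $p^{b-1}\xi$, contrary to
Lemma \ref{lem:key}.
Thus $v_1$ is primitive, and (2) is proved.

In view of Proposition \ref{prop:flat}, for (1) it remains to see that $M(v)$ is
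non-empty and connected.
In characteristic $0$ this is (E).
For $p>0$ it follows from (2), (E) and Zariski's connectedness theorem.
\end{proof}

Taking $p^b=m$ in (2), we obtain the ``if'' part of Theorem \ref{thm:2} (3).

\begin{cor}\label{cor:smooth}
If $p>0$ and $m$ is a power of $p$, then $M_H(v)$ is the reduction of a smooth
projective variety which is deformation equivalent to a Hilbert scheme of points
on a K3 surface.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $p$ be a prime dividing $m$.
We take a K3 surface over $\overline{\mathbb F}_p$, the Mukai vector $m(1,0,-d)$ and
a general polarization.
We apply Theorem \ref{thm:2} (2) with $b=0$ and with $b=1$.
The two valuation rings are finite over $W(\overline{\mathbb F}_p)$, so they can be
embedded in $\mathbb C$.
Hence some complex moduli space of type $(m,d)$ and some complex moduli space of
type $(m/p,p^2d)$ have a common reduction at $p$.
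By (E), all spaces of these two types are deformation equivalent over $\mathbb Z$.
Repeating this, we arrive at the type $(1,m^2d)$.
This is the type of $\Hilb_X^{m^2d+1}$, and $m^2d=\langle v^2\rangle/2$.
\end{proof}

\begin{rem}
There are also smoothings in equal characteristic.
Let $\mathcal X$ be a family of K3 surfaces of Picard number $22$ over $k[[t]]$ whose
Artin invariant drops by $1$ at $t=0$ (see [A]).
The image of the specialization map then has index $p$.
Choose a general ample class $\xi$ outside this image, and put
$v_0=(1,\xi,(\xi^2)/2-d)$.
After a finite base change $p\xi$ extends to $\mathcal X$, and the argument above shows
that $\mathcal M(pv_0)$ is a smoothing of $M_\xi(pv_0)$.
We do not know whether every space in Corollary \ref{cor:smooth} can be smoothed in
equal characteristic.
\end{rem}

\section{Non-smoothable cases}

We now prove the ``only if'' part of Theorem \ref{thm:2} (3).
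Throughout this section $(m,d)\ne(2,1)$, and $q\ne p$ is a prime dividing $m$.
We put $M=M(v)$, $w=v/q$ and $e=\langle w^2\rangle\geq2$.
Let
$$
\Sigma\subset(M(w)^s)^q
$$
be the open set of $q$-tuples $(F_1,\dots,F_q)$ of distinct stable sheaves.
The symmetric group $\mathfrak S_q$ acts on it.
By Theorem \ref{thm:2} (1) and Proposition \ref{prop:flat}, $M(w)^q$ is a normal
irreducible projective variety in which the complement of $\Sigma$ has codimension
at least $2$.
Hence
\begin{equation}\label{eq:const}
H^0(\Sigma,\mathcal O_\Sigma)=k .
\end{equation}

\subsection{Charts}

Let $E=F_1\oplus\dots\oplus F_q$ come from a point of $\Sigma$.
The traces identify $\Ext^2(E,E)$ with $k^q$, and we write
$\mu=(\mu_1,\dots,\mu_q)$.
The quadratic forms $\mu_i$ involve only the components in $\Ext^1(F_j,F_l)$ with
$j\neq l$, and the only linear relation among them is $\sum\mu_i=0$.

The stabilizer of $E$ in $PGL_N$ is the torus $T=\mathbb G_m^q/\mathbb G_m$.
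The orbit is closed and separable and $T$ is linearly reductive, so the \'etale slice
theorem applies [B-R].
It gives an affine $T$-variety $\Spec B$ with a fixed point corresponding to $E$, and
an \'etale map $\Spec A\to M$, where $A=B^T$, such that
\begin{equation}\label{eq:slice}
[\Spec B/T]\cong\Spec A\times_M[Q/PGL_N].
\end{equation}
We regard $T$-actions as gradings.
The fixed locus is defined by the ideal generated by the elements of non-zero weight.
After inverting an invariant function, we may assume the following.

\begin{enumerate}
\item[(a)]
$B=S/(\kappa_1,\dots,\kappa_q)$, where $S$ is a smooth graded $k$-algebra, the
$\kappa_i$ are invariant, $\sum\kappa_i=0$, and $\kappa_1,\dots,\kappa_{q-1}$ is a
regular sequence.
\item[(b)]
$\Spec S$ and $\Spec B$ have the same fixed locus $\Spec C$, and $\Spec C$ is \'etale
over $\Sigma$.
\item[(c)]
At every closed point $y\in\Spec C$, with sheaf $E_y$, the tangent spaces of $\Spec S$
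and $\Spec B$ are both equal to $\Ext^1(E_y,E_y)$, and the initial form of $\kappa_i$
is $\mu_i$.
\end{enumerate}

Indeed, the completed local ring of $B$ at a fixed point is the miniversal ring of the
corresponding sheaf.
We embed $\Spec B$ equivariantly in a smooth variety $\Spec S$ with the same tangent
space at the given fixed point.
By (B) and Lemma \ref{lem:reg}, the ideal is generated there by $q-1$ elements with
initial forms $\mu_1,\dots,\mu_{q-1}$.
We replace them by their components of weight $0$.

The fixed locus of $\Spec B$ parametrizes the graded deformations of $E$, that is, the
tuples of deformations of the $F_i$.
So it is \'etale over $\Sigma$, with tangent space $\Ext^1(E,E)^T$, and hence it
coincides with the fixed locus of $\Spec S$.
Let $\mathfrak a\subset S$ be its ideal.
Our generators are invariant elements of $\mathfrak a$, so they lie in $\mathfrak a^2$.
By the Kodaira--Spencer isomorphism and relative Serre duality, the $\mu_i$ are regular
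sections of $\mathfrak a^2/\mathfrak a^3$.
At every point they span the same subspace as the initial forms of the generators.
A linear change of the generators with invariant coefficients now gives (a) and (c).

We call such data a \emph{chart}.
The charts cover $\Sigma$.

\subsection{Deformations of the fixed locus}

Let $R$ be any discrete valuation ring with uniformizer $t$ and residue field $k$, and
let $\mathcal Y$ be a flat projective $R$-scheme with special fiber $M$.
We do not assume that $\mathcal Y$ comes from a deformation of $X$.
We put $R_j=R/(t^{j+1})$.
For each chart, $\Spec A\to M$ lifts uniquely to an \'etale map
$\Spec A_j\to\mathcal Y\otimes R_j$.

\begin{lem}\label{lem:lift}
There is a flat graded $R_j$-algebra $B_j$ with $B_j/tB_j=B$ and $B_j^T=A_j$.
It is unique up to an isomorphism inducing the identity on $B$ and on $A_j$.
The same holds after completing $A$ and $A_j$ at a closed point.
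\end{lem}

\begin{proof}
Let $U\subset\Spec A$ and $P\subset\Spec B$ be the stable loci.
Then $P$ is a $T$-torsor over $U$.
The ring $B$ is Cohen--Macaulay.
So is $A=S^T/(\kappa_1,\dots,\kappa_{q-1})$, because $S^T$ is Cohen--Macaulay [H-R] and
the sequence is regular on the direct summand $S^T$ of $S$.
By Proposition \ref{prop:flat} (3), we get
\begin{gather*}
H^0(P,\mathcal O)=B,\qquad H^1(P,\mathcal O)=0,\\
H^0(U,\mathcal O)=A,\qquad H^1(U,\mathcal O)=H^2(U,\mathcal O)=0 .
\end{gather*}
Let $U_j\subset\Spec A_j$ be the open subscheme with the same points as $U$.
By the second line, $H^0(U_j,\mathcal O)=A_j$, and $P$ lifts to a $T$-torsor $P_j$ over
$U_j$, uniquely up to isomorphism.
By the first line, $B_j=H^0(P_j,\mathcal O)$ is flat over $R_j$ and reduces to $B$.
Conversely, any algebra as in the lemma is the ring of functions on such a lifting of $P$.
The displayed equalities are preserved by flat base change, which gives the last
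assertion.
\end{proof}

Let $\Spec C_j$ be the fixed locus of $\Spec B_j$.

\begin{lem}\label{lem:fixed}
For every chart and every $j$, the ring $C_j$ is smooth over $R_j$.
\end{lem}

\begin{proof}
We lift $S$ to a smooth graded $R_j$-algebra $S_j$, and $S\to B$ to a graded surjection
$S_j\to B_j$.
Since $B_j$ is flat, the kernel is generated by invariant liftings $\widetilde\kappa_i$ of
the $\kappa_i$, and we may assume that $\sum\widetilde\kappa_i=0$.
The fixed locus $\Spec D_j$ of $\Spec S_j$ is a smooth lifting of $\Spec C$, and $C_j$ is the
quotient of $D_j$ by the images of the $\widetilde\kappa_i$.
So $C_j$ is smooth over $R_j$ if and only if these images vanish.

We use induction on $j$, the case $j=0$ being (b).
Suppose that $C_{j-1}$ is smooth over $R_{j-1}$ for every chart.
Then the image of $\widetilde\kappa_i$ in $D_j$ is $t^j\lambda_i$ for a unique
$\lambda_i\in C$, and $\sum\lambda_i=0$.
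We claim that for a closed point $y\in\Spec C$, the value $\lambda_i(y)$ depends only on the
sheaf $E_y$ and on its summand $F_i$.

First we fix $B_j$ and vary the presentation.
Let $\widehat S_j\to\widehat B_j$ be the map of completed local rings at $y$.
Let $\varphi$ be any element of its kernel whose reduction modulo $t$ has initial form $\mu_i$.
Write $\varphi=\widetilde\kappa_i+\sum_{l<q}u_l\widetilde\kappa_l$.
Since $\mu_1,\dots,\mu_{q-1}$ are linearly independent, every $u_l$ lies in the maximal ideal.
Hence the restriction of $\varphi$ to the fixed locus is $t^j\lambda$ with
$\lambda(y)=\lambda_i(y)$.

Now let $S_j'\to B_j$ be a second presentation.
The ring $\widehat S_j$ is a power series ring over $R_j$ in weight vectors.
So there is an equivariant homomorphism $\widehat S_j\to\widehat S'_j$ compatible with the maps
to $\widehat B_j$.
Modulo $t$ it induces the identity on the fixed locus and on the tangent space
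$\Ext^1(E_y,E_y)$.
It therefore carries $\widetilde\kappa_i$ to an element $\varphi$ of the kind just considered.
Thus the two presentations give the same value $\lambda_i(y)$.

Next we compare two charts at points $y,y'$ lying over the same point of $\Sigma$.
The completed local rings of $A$ and $A'$ at these points are both equal to the completed local
ring $\widehat A$ of $M$.
By \eqref{eq:slice}, the two charts give two $T$-torsors over the stack
$\Spec\widehat A\times_M[Q/PGL_N]$.
They agree over its unique closed point $BT$.
A line bundle on this stack whose character at the closed point is trivial is itself trivial,
because a generator of the fiber lifts to an invariant section.
So the two torsors are isomorphic.
The induced identification of the tangent spaces $\Ext^1(E_y,E_y)$ is given by an element of $T$,
and hence it preserves every $\mu_i$.
By Lemma \ref{lem:lift}, the isomorphism lifts to the algebras $B_j$ and $B_j'$ over the completion
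of $A_j$.
Therefore $\lambda_i(y)=\lambda_i'(y')$.
Finally, renumbering the summands of $E_y$ only renumbers the $\mu_i$.
This proves the claim.

By the claim and \'etale descent, the $\lambda_i$ define regular functions on $\Sigma$ which are
permuted by $\mathfrak S_q$.
By \eqref{eq:const} they are constant, so they are all equal to one $\lambda\in k$.
Then $q\lambda=\sum\lambda_i=0$.
Since $q\ne p$, we get $\lambda=0$.
Hence $C_j=D_j$.
\end{proof}

\begin{thm}\label{thm:rigid}
If $(m,d)\ne(2,1)$ and $m$ has a prime factor $q\ne p$, then $M_H(v)$ is not smoothable.
\end{thm}

\begin{proof}
Let $\mathcal Y$ be as above, and fix a chart.
Let $\mathfrak a_j\subset S_j$ and $\mathfrak b_j\subset B_j$ be the ideals of the fixed loci, and
put $I_j=\mathfrak b_j^T=\ker(A_j\to C_j)$.
By Lemma \ref{lem:fixed}, $C_j=D_j$, and the $\widetilde\kappa_i$ lie in
$\mathfrak a_j^T=(\mathfrak a_j^2)^T$.

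The module $\mathfrak a_j/\mathfrak a_j^2$ is a sum of locally free $C_j$-modules of rank $e$, one
for each ordered pair of distinct indices, and their weights are the roots of $GL_q$.
So $(\mathfrak a_j^2/\mathfrak a_j^3)^T$ is locally free of rank $\binom q2e^2$.
By (c), the $\widetilde\kappa_i$ span a subbundle of rank $q-1$ in it.
Hence $(\mathfrak b_j^2/\mathfrak b_j^3)^T$ is locally free of rank $\binom q2e^2-(q-1)$.
It is a quotient of $I_j/I_j^2$, since $I_j=(\mathfrak b_j^2)^T$.

As $C_j$ is smooth over $R_j$ of relative dimension $q(e+2)$, we have
$$
\Omega_{A_j/R_j}\otimes C_j\cong\Omega_{C_j/R_j}\oplus I_j/I_j^2 .
$$
We put $n=\dim M=q^2e+2$.
The module above has a locally free quotient of rank
$$
q(e+2)+\binom q2e^2-(q-1)=n+\binom q2e(e-2)+(q-1)>n .
$$
Therefore the $n$-th Fitting ideal of $\Omega_{\mathcal Y/R}$ maps to zero in $C_j$, for every $j$.

If the generic fiber of $\mathcal Y$ were smooth, this Fitting ideal would contain $t^l$ for some
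$l$.
Then $t^l=0$ in $C_l$.
This is impossible, because $C_l$ is a non-zero flat algebra over $R/(t^{l+1})$.
\end{proof}

Corollary \ref{cor:smooth} and Theorem \ref{thm:rigid} together prove Theorem \ref{thm:2} (3).

\end{document}
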